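\documentclass[11pt]{amsart}
\usepackage[margin=70pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\fb}{fb}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\cogen}{cogen}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\row}{Row}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\Dt}{Dot}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\esTam}{esTam}
\newcommand{\La}{\Lambda}
\newcommand{\nlhd}{\ntriangleleft}
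\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\gr}{\mathtt{green}}
\newcommand{\bl}{\mathtt{blue}}
\newcommand{\rd}{\mathtt{red}}

\title{The lattice of faithfully balanced modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corteel, Jang and Rognerud proved that the faithfully balanced modules over an equioriented quiver of type $A$ form a lattice, the extra slow Tamari lattice. We prove that the same holds for every representation-finite algebra. For an arbitrary finite-dimensional algebra we determine which joins and meets exist, and we deduce that a connected acyclic quiver gives a lattice exactly when it is a Dynkin quiver or the Kronecker quiver.

In finite representation type, we show that semidistributivity, extremality and trimness of the lattice are equivalent. For all Nakayama algebras we establish these properties, as well as polygonality and congruence uniformity, and we describe the congruences. We also list the Dynkin quivers for which each of the five properties holds.
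\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The tilting modules over the path algebra $\La_n$ of the quiver $1\to2\to\dots\to n$ form the Tamari lattice. They are examples of \emph{faithfully balanced} modules, that is, modules $M$ over an algebra $\La$ for which the natural map $\La\to\End_{\End_\La(M)}(M)$ is bijective. Generators and cogenerators are further examples.

Crawley-Boevey, Ma, Rognerud and Sauter \cite{CMRS} classified these modules over Nakayama algebras. They also compared modules through the categories $\gen M$ and $\cogen M$ of quotients and submodules of the powers $M^r$, and showed that the $n!$ basic faithfully balanced $\La_n$-modules with $n$ summands form a lattice. Corteel, Jang and Rognerud \cite{CJR} extended this order to all basic faithfully balanced $\La_n$-modules, encoded as tableaux. They proved that the resulting poset $\esTam_n$ is a self-dual lattice, the \emph{extra slow Tamari lattice}, and that it is semidistributive, extremal, trim, polygonal and congruence uniform.

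Their proofs rest on the classification, which has no known counterpart for a general algebra. Our purpose is to show that the lattice does not depend on it.

Let $\La$ be a finite-dimensional algebra over a field $K$, and let $\fb(\La)$ be the set of isomorphism classes of basic faithfully balanced modules. Call an indecomposable module $X$ \emph{free} for $M$ if there are a non-split epimorphism $Y\to X$ with $Y\in\gen M$ and a non-split monomorphism $X\to Z$ with $Z\in\cogen M$. We write $M\lhd N$ if
\begin{enumerate}
\item $\cogen M\subseteq\cogen N$;
\item $\gen M\supseteq\gen N$;
\item every summand of $M$ that is free for both $M$ and $N$ is a summand of $N$.
\end{enumerate}
For $\La=\La_n$ this is the order of \cite{CJR}, so that $\fb(\La_n)=\esTam_n$. Here is our main result.

\begin{theorem}[Proposition~\ref{prop:dual} and Theorem~\ref{thm:lattice}]\label{thm:A}
For every representation-finite algebra $\La$, the poset $\fb(\La)$ is a lattice, and its dual is $\fb(\La^{\mathrm{op}})$. For an arbitrary finite-dimensional algebra, two elements $M$ and $N$ have a join if and only if $\gen M\cap\gen N=\gen E$ for some module $E$.
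\end{theorem}

Theorem~\ref{thm:lattice} contains an exact criterion for meets as well. The criterion for joins resembles one found by Iyama, Reiten, Thomas and Todorov \cite{IRTT} for functorially finite torsion classes. With the help of their classification, we settle the case of path algebras.

\begin{theorem}[Theorem~\ref{thm:quivers} and Proposition~\ref{prop:tilting}]
Let $K$ be algebraically closed and let $Q$ be a connected acyclic quiver. Then $\fb(KQ)$ is a lattice if and only if $Q$ is a Dynkin quiver or the Kronecker quiver. In the Dynkin case, the tilting modules form a sublattice.
\end{theorem}

We next ask how far the five finer properties of $\esTam_n$ extend.

\begin{theorem}\label{thm:C}
Let $\La$ be representation-finite.
\begin{enumerate}
\item For $\fb(\La)$, semidistributivity, extremality and trimness are equivalent (Theorem~\ref{thm:sd}).
\item If $\La$ is a Nakayama algebra, linear or cyclic, then $\fb(\La)$ is semidistributive, extremal, trim, polygonal and congruence uniform (Theorems~\ref{thm:naksd}, \ref{thm:polygonal} and~\ref{thm:con}).
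\item If $\La=KQ$ for a connected Dynkin quiver $Q$, then each of these five properties holds if and only if $Q$ is equioriented of type $A$ or is of type $A_3$ (Theorem~\ref{thm:dynkin}).
\end{enumerate}
\end{theorem}

For Nakayama algebras, Theorem~\ref{thm:con} also extends the three-color description of the congruences given in \cite{CJR}. Table~\ref{tab} collects the results. We do not list all the representation-finite algebras that satisfy the conditions in Theorem~\ref{thm:C}(1), and we do not know whether these conditions are always equivalent to the other two properties.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
algebra & lattice & the five properties\\
\midrule
$\La_n$ \cite{CJR} & yes & yes\\
Nakayama & yes & yes\\
Dynkin quiver & yes & only equioriented $A_n$, and $A_3$\\
representation-finite & yes & the first three are equivalent\\
non-Dynkin quiver & only Kronecker & ---\\
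\bottomrule
\end{tabular}
\medskip
\caption{The poset $\fb(\La)$. Quivers are connected and acyclic.}\label{tab}
\end{table}

Section~\ref{sec:lattice} contains the proof of Theorem~\ref{thm:A}. Section~\ref{sec:sub} exhibits some sublattices and computes the length of $\fb(\La)$. The cover relations are studied in Section~\ref{sec:covers} and applied to semidistributivity in Section~\ref{sec:sd}. Sections~\ref{sec:nak} and~\ref{sec:path} treat Nakayama algebras and path algebras.

\section{A lattice of faithfully balanced modules}\label{sec:lattice}

Algebras and modules are finite-dimensional over $K$, and $D=\Hom_K(-,K)$. We write $\add M$ for the category of summands of powers of $M$. A \emph{left $\add M$-approximation} of $X$ is a map $X\to M^0$, with $M^0\in\add M$, through which every map $X\to M$ factors. Right approximations are dual. If $X$ is projective, then every map from $X$ to a module of $\gen M$ lifts to a power of $M$, and therefore factors through $X\to M^0$. We use this remark and its dual freely.

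\begin{proposition}[{\cite{BS}; see \cite[Section 2]{CMRS}}]\label{prop:crit}
The following are equivalent.
\begin{enumerate}
\item The module $M$ is faithfully balanced.
\item Some (equivalently, every) left $\add M$-approximation of $\La$ is injective with cokernel in $\cogen M$.
\item Some (equivalently, every) right $\add M$-approximation of $D\La$ is surjective with kernel in $\gen M$.
\end{enumerate}
\end{proposition}

For such a module we have $\La\in\cogen M$ and $D\La\in\gen M$, and $DM$ is faithfully balanced over $\La^{\mathrm{op}}$. All modules $\La\oplus X$ and $D\La\oplus X$ are faithfully balanced. The property depends only on $\add M$, so we disregard multiplicities when we name an element of $\fb(\La)$.

\subsection{A poset of modules}

We borrow the vocabulary of \cite{CJR}. For a module $M$, let $\row(M)$ be the set of isomorphism classes of indecomposable modules in $\gen M$. Let $\row^s(M)$ consist of those that are the target of a non-split epimorphism from a module of $\gen M$. The elements of $\row(M)\setminus\row^s(M)$ are the \emph{left-arrows} of $M$. Using $\cogen M$ and monomorphisms, we define $\col(M)$, $\col^s(M)$ and the \emph{up-arrows} dually. Note that $\row^s(M)$ depends only on $\gen M$ and grows with it, and likewise for $\col^s(M)$ and $\cogen M$.

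The arrows are the splitting projectives and injectives of Auslander and Smal\o, to whom the next lemma is due \cite{AS}.

\begin{lemma}\label{lem:arrows}
The arrows of $M$ are summands of $M$. The left-arrows generate $\gen M$, and the up-arrows cogenerate $\cogen M$.
\end{lemma}
\begin{proof}
If $X$ is a left-arrow, an epimorphism $M^r\to X$ splits. Now choose a minimal summand $E$ of $M$ with $\gen E=\gen M$, and write $E=X\oplus E'$ with $X$ indecomposable. If $X\in\row^s(M)$, there is a non-split epimorphism $E^r\to X$. Its components $X\to X$ lie in the radical $\mathfrak r$ of $\End(X)$. Hence $X=\mathfrak rX+t$, where $t$ is the sum of the images of the maps $E'\to X$. As $\mathfrak r$ is nilpotent and $\mathfrak rt\subseteq t$, we get $X=t$, against the minimality of $E$. So $X$ is a left-arrow. The case of up-arrows is dual.
\end{proof}

The set of free modules is $F(M)=\row^s(M)\cap\col^s(M)$. A free module is neither projective nor injective. The free summands of $M$ are its \emph{dots}, and they form the set $\Dt(M)$. Thus the indecomposable summands of $M$ are its arrows and its dots, and the third condition in the definition of $M\lhd N$ reads
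\[
\Dt(M)\cap F(N)\subseteq\Dt(N).
\]

\begin{lemma}
The relation $\lhd$ is a partial order on $\fb(\La)$, with least element $\La$.
\end{lemma}
\begin{proof}
The argument of \cite{CJR} applies. If $M\lhd N\lhd U$, then $F(M)\cap F(U)\subseteq\col^s(M)\cap\row^s(U)\subseteq F(N)$, and transitivity follows. If $M\lhd N\lhd M$, then $M$ and $N$ have the same arrows, the same free modules, and hence the same dots. Finally, $\La$ has no dots, so it lies below every element.
\end{proof}

\subsection{Duality}

We first show that the dots can be chosen at will.

\begin{lemma}\label{lem:coker}
Let $U$ be faithfully balanced, and let $E$ be a module with $U\in\gen E$ and $E\in\cogen U$. Then every left $\add E$-approximation $\alpha\colon\La\to E^0$ is injective with cokernel in $\cogen U$.
\end{lemma}
\begin{proof}
Let $\beta\colon\La\to U^0$ be a left $\add U$-approximation. Since $U^0\in\gen E$, we have $\beta=h\alpha$ for some $h$, so $\alpha$ is injective. Choose an embedding $i\colon E^0\to U^r$, and write $i\alpha=g\beta$. The map
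\[
(h,\,i-gh)\colon E^0\longrightarrow U^0\oplus U^r
\]
is injective and sends $\alpha(\La)$ onto $\beta(\La)\oplus0$. It therefore embeds $\coker\alpha$ in $\coker\beta\oplus U^r$, which lies in $\cogen U$.
\end{proof}

In particular, if $M$ is faithfully balanced, then so is every module with the same categories $\gen$ and $\cogen$. For a finite set $\Delta\subseteq F(M)$, let $M[\Delta]$ be the sum of the arrows of $M$ and the modules in $\Delta$. By Lemma~\ref{lem:arrows}, it has the same $\gen$ and $\cogen$ as $M$. Hence $M[\Delta]\in\fb(\La)$, and its set of dots is $\Delta$.

\begin{proposition}\label{prop:dual}
If $\La$ is representation-finite, the \emph{conjugation} $M\mapsto D\bigl(M[F(M)\setminus\Dt(M)]\bigr)$ is an anti-isomorphism from $\fb(\La)$ to $\fb(\La^{\mathrm{op}})$.
\end{proposition}
\begin{proof}
The same formula defines the inverse map. The functor $D$ exchanges $\gen$ and $\cogen$. The third condition for $M\lhd N$ compares the dots inside $F(M)\cap F(N)$, so it is reversed by complementation.
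\end{proof}

\subsection{Meets and joins}

In a tableau, one forms a meet or a join by sliding arrows to the nearest admissible cell. The next two lemmas replace this operation by a pullback and a pushout.

\begin{lemma}\label{lem:pull}
Let $U$ be faithfully balanced and let $X$ be a module. There is an epimorphism $X_U\to X$ with $X_U\in\cogen U$ that has the following property: if $Y\in\cogen U$ and $X\in\gen Y$, then $X_U\in\gen(Y\oplus U)$.
\end{lemma}
\begin{proof}
Embed $X$ in $I=(D\La)^r$. By Proposition~\ref{prop:crit}, there is a surjective right $\add U$-approximation $p\colon U_0\to I$ with $\ker p\in\gen U$. Put $X_U=p^{-1}(X)$.

Let $f\colon Y^s\to X$ be an epimorphism, and embed $Y^s$ in $U^t$. Since $I$ is injective, $f$ extends to a map $U^t\to I$, and this map lifts to $U_0$. By restriction, $f$ lifts to a map $Y^s\to X_U$. The resulting map $Y^s\oplus\ker p\to X_U$ is surjective.
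\end{proof}

\begin{lemma}\label{lem:push}
Let $E$ and $X$ be modules with $D\La\in\gen E$. There is a faithfully balanced module $J$ with $\gen J=\gen E$ and $X\in\cogen J$ that has the following property: if $U$ is faithfully balanced, $U\in\gen E$ and $E\oplus X\in\cogen U$, then $J\in\cogen U$.
\end{lemma}
\begin{proof}
Choose an epimorphism $\pi\colon\La^r\to X$ with $r\ge1$. Let $\alpha\colon\La^r\to E^0$ be the sum of $r$ copies of a left $\add E$-approximation of $\La$. An embedding of $\La^r$ in an injective module factors through $\alpha$, so $\alpha$ is injective. With $C=\coker\alpha$ and $Y=E^0/\alpha(\ker\pi)$, we have an exact sequence
\[
0\longrightarrow X\longrightarrow Y\longrightarrow C\longrightarrow0.
\]
Put $J=E\oplus Y\oplus C$. Then $\gen J=\gen E$ and $X\in\cogen J$. The chosen approximation of $\La$ is also a left $\add J$-approximation, and its cokernel is in $\add J$. So $J$ is faithfully balanced.

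Let $U$ be as in the statement. Lemma~\ref{lem:coker} gives $C\in\cogen U$. Choose an embedding $i\colon X\to U^t$. As $U\in\gen E$, the map $i\pi$ factors through $\alpha$, and so $i$ extends to $Y$. Together with $Y\to C$, this embeds $Y$ in $U^t\oplus C$. Hence $J\in\cogen U$.
\end{proof}

We call a subcategory \emph{finitely generated} if it equals $\gen E$ for some module $E$, and \emph{finitely cogenerated} if it equals some $\cogen E$.

\begin{theorem}\label{thm:lattice}
Let $M,N\in\fb(\La)$.
\begin{enumerate}
\item The join $M\vee N$ exists if and only if $\gen M\cap\gen N$ is finitely generated. In that case
\[
\gen(M\vee N)=\gen M\cap\gen N,\qquad \Dt(M\vee N)=(\Dt(M)\cup\Dt(N))\cap F(M\vee N).
\]
\item If $M\wedge N$ exists, then $\cogen(M\wedge N)=\cogen M\cap\cogen N$.
\item Suppose that $\cogen M\cap\cogen N$ is finitely cogenerated. Then it equals $\cogen L$ for some $L\in\fb(\La)$ such that $M\oplus N\in\gen L$, and $L\in\gen U$ for every common lower bound $U$. The meet exists if and only if $F(L)\setminus(F(M)\cup F(N))$ is finite.
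\end{enumerate}
In particular, $\fb(\La)$ is a lattice whenever $\La$ is representation-finite.
\end{theorem}
\begin{proof}
(1) Put $\mathcal G=\gen M\cap\gen N$ and $\Delta=\Dt(M)\cup\Dt(N)$. Note that $D\La\in\mathcal G$. For $X\in\mathcal G$ and $V=D\La\oplus X$, the module $V[\Delta\cap F(V)]$ is a common upper bound. So if the join exists, it generates every $X\in\mathcal G$, and $\mathcal G=\gen(M\vee N)$.

Conversely, suppose that $\mathcal G=\gen E$. By Lemma~\ref{lem:arrows}, we may assume that $E$ is the sum of its left-arrows. Let $J$ be given by Lemma~\ref{lem:push} for $E$ and $M\oplus N$. Then $J'=J[\Delta\cap F(J)]$ is a common upper bound.

Let $U$ be any common upper bound, and let $X$ be an indecomposable summand of $E$. We have $M\in\cogen U$ and $X\in\gen M$, so Lemma~\ref{lem:pull} gives $X_U\in\gen(M\oplus U)=\gen M$. For the same reason, $X_U\in\gen N$. Thus $X_U\in\gen E$. Since $X$ is a left-arrow of $E$, the epimorphism $X_U\to X$ splits, and $X\in\cogen U$. We have shown that $E\in\cogen U$. Lemma~\ref{lem:push} now gives $\cogen J'\subseteq\cogen U$. Moreover, $\gen U\subseteq\mathcal G=\gen J'$ and $\Dt(J')\cap F(U)\subseteq\Delta\cap F(U)\subseteq\Dt(U)$. Hence $J'\lhd U$.

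(2) For every $X\in\cogen M\cap\cogen N$, the module $(\La\oplus X)[\emptyset]$ is a common lower bound. So the meet cogenerates $X$.

(3) The construction of $J$ and the proof that $J\in\cogen U$ make no use of dots. Applied to $DM$ and $DN$, they yield $L$. Let $\Gamma$ be the set of modules of $F(L)$ that lie neither in $F(M)\setminus\Dt(M)$ nor in $F(N)\setminus\Dt(N)$. It consists of $F(L)\setminus(F(M)\cup F(N))$ and finitely many other modules.

For each finite $\Gamma'\subseteq\Gamma$, the module $L[\Gamma']$ is a common lower bound. Every common lower bound $U$ satisfies $\Dt(U)\cap F(L)\subseteq\Gamma$. Hence $L[\Gamma]$ is the meet if $\Gamma$ is finite. Conversely, a meet lies above all the $L[\Gamma']$. So it has the same $\gen$ and $\cogen$ as $L$, and all elements of $\Gamma$ are among its dots. This forces $\Gamma$ to be finite.
\end{proof}

\section{Remarkable sublattices}\label{sec:sub}

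In Sections~\ref{sec:sub}--\ref{sec:nak}, the algebra $\La$ is representation-finite. Let $A_0=\La\oplus D\La$, and let $A_1$ be the sum of all indecomposable modules. Among the indecomposable modules, let $n_1$ count those outside $\cogen\La$, let $n_2$ count those that are neither projective nor injective, and let $n_3$ count those outside $\gen D\La$.

We write $\Sub(\La)$ for the lattice of full subcategories that contain $\La$ and are closed under finite sums and submodules. Its meet is the intersection. The description of its covers below is part of the convex geometry studied by Enomoto \cite{Eno}.

\begin{proposition}\label{prop:three}~
\begin{enumerate}
\item The map $\cogen$ is an isomorphism from $[\hat0,A_0]$ to $\Sub(\La)$. Each cover relation of $\Sub(\La)$ adds exactly one indecomposable module, so this interval has length $n_1$.
\item The interval $[A_0,A_1]$ consists of the modules $A_0[\Delta]$ and is Boolean of rank $n_2$.
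\item The interval $[A_1,\hat1]$ is dual to $\Sub(\La^{\mathrm{op}})$ and has length $n_3$.
\item The longest chains of $\fb(\La)$ have length $n_1+n_2+n_3$.
\end{enumerate}
\end{proposition}
\begin{proof}
The module $A_0$ has no dots, and every indecomposable module that is neither projective nor injective is free for it. This gives (2). It also shows that $[\hat0,A_0]$ consists of the generators without dots, which gives the isomorphism in (1).

Let $\cC\subsetneq\cC'=\cogen M$ in $\Sub(\La)$. By Lemma~\ref{lem:arrows}, some up-arrow $X$ of $M$ is not in $\cC$. Every monomorphism from $X$ to a module of $\cC'$ splits, so the modules of $\cC'$ with no summand $X$ form an element of $\Sub(\La)$ containing $\cC$. This proves (1), and (3) follows by conjugation.

For (4), only the upper bound remains. Let $B(M)$ be the set of non-projective modules in $\Dt(M)\cup(\col^s(M)\setminus\row^s(M))$. It has at most $n_2$ elements, and $\Dt(M)=B(M)\cap F(M)$. Let $M\lhd N$ and $X\in B(M)$, so that $X\in\col^s(N)$. Either $X\notin\row^s(N)$, or $X$ is free for both modules, in which case it is a dot of $M$ and hence of $N$. Thus $B(M)\subseteq B(N)$. At each step of a chain, therefore, $\col$ grows, $B$ grows, or $\row$ shrinks. These events occur at most $n_1$, $n_2$ and $n_3$ times.
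\end{proof}

For $\La_n$ we recover the length $2\binom n2+\binom{n-1}2$ found in \cite{CJR}.

\begin{proposition}\label{prop:tilting}
If $\La$ is hereditary, the tilting modules, ordered by reverse inclusion of their torsion classes, form a sublattice of $\fb(\La)$.
\end{proposition}
\begin{proof}
We use classical tilting theory \cite[Chapter VI]{ASS}. Tilting and cotilting modules coincide. For such a module $T$, we have $\gen T=\ker\Ext^1(T,-)$ and $\cogen T=\ker\Ext^1(-,T)$, and these categories intersect in $\add T$. Every torsion class containing $D\La$ is generated by a tilting module. Moreover, $T$ is faithfully balanced and, when it is basic, none of its proper summands is \cite[Theorem 1.3]{CMRS}.

It follows that $T=T[\emptyset]$ has no dots. So for tilting modules $T_1$ and $T_2$, both $T_1\lhd T_2$ and $\gen T_1\supseteq\gen T_2$ are equivalent to $\Ext^1(T_1,T_2)=0$. In general, let $T$ be the tilting module with $\gen T=\gen T_1\cap\gen T_2$. Then $T_1\vee T_2\lhd T$, and by Theorem~\ref{thm:lattice} the join lies in $\gen T\cap\cogen T=\add T$. Hence it equals $T$. Meets follow by conjugation, as $F(T)=\Dt(T)=\emptyset$.
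\end{proof}

\section{Cover relations}\label{sec:covers}

We say that a cover relation $M\lessdot N$ has \emph{type I} if $\cogen M\ne\cogen N$, \emph{type II} if $\gen M\neq\gen N$, and \emph{type III} otherwise. A cover of type III adds a single dot. Conjugation exchanges types I and II. Put
\[
\cZ(M,N)=\{Z\in\fb(\La) : Z\lhd N,\ Z\nlhd M\}.
\]
The minimal elements of this set are join-irreducible.

\begin{lemma}\label{lem:covers}
Let $M\lessdot N$ and $Z\lhd N$.
\begin{enumerate}
\item In type I, we have $\gen M=\gen N$ and $\Dt(M)=\Dt(N)$. Moreover, $Z\nlhd M$ if and only if $\cogen Z\not\subseteq\cogen M$. The minimal elements of $\cZ(M,N)$ lie below $A_0$.
\item In type III, with new dot $X$, we have $Z\nlhd M$ if and only if $X\in\Dt(Z)$. The minimal elements of $\cZ(M,N)$ are generators whose only dot is $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $N\in\gen M$, a left $\add M$-approximation of $\La$ is a left $\add(M\oplus N)$-approximation. So $M\oplus N$ is faithfully balanced, with categories $\gen M$ and $\cogen N$. The element $(M\oplus N)[\Dt(M)]$ lies in $[M,N]$ and differs from $M$, so it equals $N$. This proves the first assertion.

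If $\cogen Z\subseteq\cogen M$, then $Z\lhd M$, because $\gen Z\supseteq\gen N=\gen M$ and $\Dt(Z)\cap F(M)\subseteq\Dt(Z)\cap F(N)\subseteq\Dt(M)$. The converse is clear. Hence, if $Z\in\cZ(M,N)$, the element $(\La\oplus Z)[\emptyset]\lhd Z$ is also in $\cZ(M,N)$.

(2) The equivalence is immediate from the definition of the order. If $Z\in\cZ(M,N)$, it shows that $(\La\oplus Z)[\{X\}]\lhd Z$ is also in $\cZ(M,N)$.
\end{proof}

\section{Semidistributivity and trimness}\label{sec:sd}

We recall some facts on finite lattices; see \cite[Chapter II]{FJN} or \cite[Section 2]{Seg}. A lattice is join-semidistributive if and only if $\cZ(M,N)$ has a least element for every cover $M\lessdot N$. It is \emph{semidistributive} if it and its dual are join-semidistributive. In that case, for $j$ join-irreducible with lower cover $j_*$, let $\kappa(j)$ be the greatest element above $j_*$ and not above $j$. The map $\kappa$ is a bijection onto the meet-irreducible elements.

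A lattice of length $\ell$ has at least $\ell$ irreducible elements of each kind. It is \emph{extremal} if it has exactly $\ell$ of each kind, and \emph{trim} if it is moreover left modular. A semidistributive extremal lattice is trim \cite[Theorem 1.4]{TW}.

A \emph{polygon} is an interval with exactly two maximal chains, which share only their ends. A lattice is \emph{polygonal} if $[x,y\vee z]$ is a polygon for any two distinct covers $y,z$ of an element $x$, and dually. Write $\con(j)$ for the smallest congruence identifying $j$ and $j_*$. A lattice is \emph{congruence uniform} if $j\mapsto\con(j)$ is injective for it and for its dual. Such a lattice is semidistributive \cite{Day}.

We shall compare these properties with the following condition, a version of which appears in Gottwald's work on distributive lattices of submodule-closed subcategories \cite{Got}.
\begin{itemize}
\item[(U)] Every indecomposable module of $\cogen(\La\oplus Y\oplus Z)$ lies in $\cogen(\La\oplus Y)$ or in $\cogen(\La\oplus Z)$, for all modules $Y$ and $Z$.
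\end{itemize}

\begin{theorem}\label{thm:sd}
The lattice $\fb(\La)$ is semidistributive if and only if it is extremal, if and only if it is trim. If it has one of these properties, or is polygonal, or is congruence uniform, then $\La$ and $\La^{\mathrm{op}}$ satisfy \textup{(U)}.
\end{theorem}
\begin{proof}
\emph{Semidistributive implies extremal, hence trim.} We count the join-irreducible elements $j$ according to the type of $j_*\lessdot j$, using Lemma~\ref{lem:covers} and $\cZ(j_*,j)=\{j\}$.

In type I, we have $j\lhd A_0$. A join-irreducible element of $\Sub(\La)$ has the form $\cogen(\La\oplus X)$ with $X\notin\cogen\La$ indecomposable, so there are at most $n_1$ such $j$. In type II, conjugation shows that $\kappa(j)$ is a meet-irreducible element of $[A_1,\hat1]$, so there are at most $n_3$ such $j$. In type III, $j$ is a generator with a single dot $X$, and $j_*\lhd A_0$. Then $j$ is minimal in $\cZ(A_0,A_0[\{X\}])$, so it is determined by $X$, and there are at most $n_2$ such $j$. We conclude by Proposition~\ref{prop:three}(4) and the bijection $\kappa$.

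\emph{Extremal implies \textup{(U)}.} Every meet-irreducible element of an interval $[y,y']$ is $m\wedge y'$ for a meet-irreducible $m$ of the whole lattice that lies above $y$ and not above $y'$. The three intervals of Proposition~\ref{prop:three} thus use three disjoint classes of elements $m$, of sizes at least $n_1$, $n_2$ and $n_3$. By extremality these bounds are attained. Consequently:
\begin{enumerate}
\item[(a)] the lattice $\Sub(\La)$ has exactly $n_1$ meet-irreducible elements, and $m\mapsto\cogen m=\cogen(m\wedge A_0)$ is a bijection to them from the meet-irreducible elements that are not above $A_0$;
\item[(b)] by the dual count, $j\mapsto j\vee A_0$ is injective on the join-irreducible elements that are below $A_1$ and not below $A_0$.
\end{enumerate}
For an indecomposable $X\notin\cogen\La$, let $\cC_X\in\Sub(\La)$ be maximal among the elements that avoid $X$. Any cover of $\cC_X$ adds $X$ and nothing else. So $\cC_X$ is meet-irreducible and determines $X$. By (a), the $\cC_X$ are all the meet-irreducible elements of $\Sub(\La)$, and each $\cC_X$ is unique. Hence $\cC_X$ contains every element of $\Sub(\La)$ that avoids $X$, which implies (U).

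\emph{Extremal implies semidistributive.} Let $M\lessdot N$ have type I, and let $m$ be maximal among the elements above $M$ and not above $N$. Then $m$ is meet-irreducible and $m\wedge N=M$, so
\begin{equation}\label{eq:trace}
\cogen m\cap\cogen N=\cogen M.
\end{equation}
Thus $m$ is not above $A_0$, and $\cogen m=\cC_X$ for some $X$. As $\cogen N\not\subseteq\cC_X$, the module $X$ lies in $\cogen N$; it does not lie in $\cogen M$. For another choice $m'$, equation \eqref{eq:trace} shows that $\cogen m'$ avoids $X$, so $\cogen m'\subseteq\cogen m$. By symmetry and (a), we get $m=m'$.

If $Z\in\cZ(M,N)$, then Lemma~\ref{lem:covers} and \eqref{eq:trace} give $\cogen Z\not\subseteq\cC_X$, that is, $X\in\cogen Z$. Hence $(\La\oplus X)[\emptyset]$ is the least element of $\cZ(M,N)$. For a cover of type II, the existence of a least element is conjugate to the uniqueness of $m$ just proved, applied to the extremal lattice $\fb(\La^{\mathrm{op}})$. For a cover of type III with new dot $X$, every minimal $j\in\cZ(M,N)$ satisfies $j\vee A_0=A_0[\{X\}]$, so it is unique by (b). Therefore $\fb(\La)$ is join-semidistributive, and so is $\fb(\La^{\mathrm{op}})$.

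\emph{Polygonal implies \textup{(U)}.} Write $|\cC|$ for the number of indecomposable modules in $\cC\in\Sub(\La)$. The bottom of a polygon of $\Sub(\La)$ is the intersection of its two coatoms, so it has exactly two indecomposable modules fewer than the top. Thus every polygon is a quadrilateral. If $\fb(\La)$ is polygonal, its interval $\Sub(\La)$ is therefore upper semimodular. This gives $|\cC\vee\cC'|\le|\cC|+|\cC'|-|\cC\cap\cC'|$, which is (U).

Trim lattices are extremal, and congruence uniform lattices are semidistributive. The assertion on $\La^{\mathrm{op}}$ follows by conjugation.
\end{proof}

\section{Nakayama algebras}\label{sec:nak}

Here $\La$ is a Nakayama algebra, so its indecomposable modules are uniserial. The moves, the three colors and the heptagons below come from the case of $\La_n$ in \cite{CJR}. Two features are new: there may be many projective-injective modules, and a row may meet a column several times.

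\subsection{Tableaux}

In each block, number the simple modules, linearly or cyclically, so that an indecomposable module with top $S_i$ has composition factors $S_i,S_{i+1},\dots$. If its length is $k$, we view it as a \emph{cell} of length $k$ in row $i$ and column $i+k-1$. Whenever $\Ext^1(S_{i-1},S_i)\ne0$, we add a \emph{border cell} of length $0$ in row $i$ and column $i-1$.

The cells of a row or a column have distinct, consecutive lengths. The longest cell of a row is projective, and that of a column is injective. A projective-injective cell is a \emph{root}, and its row and column are called \emph{fixed}. We need two facts.
\begin{itemize}
\item[(N1)] Projective cells lie in fixed columns, and injective cells lie in fixed rows.
\item[(N2)] If two distinct cells of a row lie in the same non-fixed column, then some cell strictly between them in that row lies in a fixed column.
\end{itemize}
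The first is the classical fact that, over a Nakayama algebra, injective envelopes of projective modules are projective, and dually. It implies that every non-fixed row or column has a border cell. For (N2), the cells in between visit all the other columns of the block, and one of these is fixed by (N1).

A \emph{tableau} $T$ consists of a left-arrow in each row, an up-arrow in each column, and a set $\Dt(T)$ of cells, subject to the conditions below. Let $\row(T)$, respectively $\row^s(T)$, be the set of cells that are at most as long as, respectively shorter than, the left-arrow of their row. Define $\col(T)$ and $\col^s(T)$ in the same way, and put $F(T)=\row^s(T)\cap\col^s(T)$. The conditions are:
\begin{itemize}
\item[(T1)] every root is both a left-arrow and an up-arrow;
\item[(T2)] the other left-arrows lie in $\col^s(T)$, and the other up-arrows lie in $\row^s(T)$;
\item[(T3)] the set $\Dt(T)$ is contained in $F(T)$ and contains every free border cell.
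\end{itemize}

By \cite[Corollary 4.2]{CMRS}, a module $M$ is faithfully balanced if and only if three conditions hold: all roots are summands of $M$; every other indecomposable summand is a proper submodule or a proper quotient of an indecomposable summand; and $\Hom(M,S_i)\neq0$ or $\Hom(S_{i-1},M)\ne0$ whenever $\Ext^1(S_{i-1},S_i)\ne0$.

Mark the summands of $M$ and all the border cells. These conditions say that the roots are marked, and that no other marked cell is the longest marked cell of both its row and its column. Take the longest marked cells of the rows and columns as arrows, and the remaining marked cells as dots. This identifies $\fb(\La)$ with the set of tableaux. Away from the border, the notation agrees with that of Section~\ref{sec:lattice}. By (T3), the relation $M\lhd N$ still reads $\col(M)\subseteq\col(N)$, $\row(M)\supseteq\row(N)$ and $\Dt(M)\cap F(N)\subseteq\Dt(N)$. In particular, $\fb(\La_n)=\esTam_n$.

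\subsection{Cover relations and irreducible elements}

\begin{definition}\label{def:moves}
The \emph{moves} on a tableau $M$, and their \emph{labels}, are as follows.
\begin{itemize}
\item[I.] Let $e$ be an up-arrow that is not the longest cell of its column. Let $c$ be the shortest cell of that column that is longer than $e$ and lies in $\row^s(M)$; it exists by (N1). Move the arrow to $c$. The cell $e$ becomes free, and it becomes a dot only if it is a border cell. The label is $(e,\gr)$.
\item[II.] Let $f$ be a left-arrow that is neither a root nor a border cell. Let $g$ be the longest cell of its row that is shorter than $f$ and lies in $\col(M)$. If $g$ is a dot, remove this dot and move the arrow to $g$. The label is $(g,\rd)$.
\item[III.] Turn a cell $c\in F(M)\setminus\Dt(M)$ into a dot. The label is $(c,\bl)$.
\end{itemize}
\end{definition}

Each move produces a tableau. For move II, this holds because the cells strictly between $f$ and $g$ lie outside $\col(M)$, so they carry no up-arrow and no dot.

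\begin{lemma}
The covers of a tableau $M$ are exactly the results of the moves on $M$.
\end{lemma}
\begin{proof}
Each move goes strictly up in the order. The results of distinct moves are incomparable. Indeed, a move I or II displaces an arrow that no other move displaces, and the cell of a move III remains free and undotted after any other move. So it is enough to find, for $M\lhd N$ with $M\ne N$, a move whose result lies below $N$.

If the up-arrows differ in some column, that of $N$ lies in $\row^s(N)\subseteq\row^s(M)$, and move I in this column works. Assume now that the up-arrows agree. If some cell of $F(M)\setminus\Dt(M)$ is not in $F(N)\setminus\Dt(N)$, move III at this cell works. Otherwise, since $M\ne N$, the left-arrows differ in some row. Define $f$ and $g$ for this row of $M$ as in move II. The left-arrow of $N$ lies in $\col(N)=\col(M)$, so $g\notin\row^s(N)$. By (T2) for $N$, the cell $g$ is not an up-arrow. It is therefore free in $M$ but not in $N$, so it is a dot of $M$ by our assumption. Then move II works.
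\end{proof}

Moves I, II and III thus give the covers of types I, II and III. Let $\mathcal L$ be the set of pairs $(x,\sigma)$ of the following three kinds:
\begin{itemize}
\item $(x,\gr)$, where $x$ lies in a non-fixed column and is not its longest cell;
\item $(x,\bl)$, where $x$ is a module that is neither projective nor injective;
\item $(x,\rd)$, where $x$ lies in a non-fixed row and is not its longest cell.
\end{itemize}
All labels lie in $\mathcal L$. By (N1), the three kinds number $n_1$, $n_2$ and $n_3$.

For $\lambda=(x,\sigma)\in\mathcal L$, we define a tableau $j_\lambda$. Start from $\hat0$, whose left-arrows are the projective cells and whose up-arrows in non-fixed columns are on the border. If the column of $x$ is not fixed, move its up-arrow to the cell $x^+$ whose length is one more than that of $x$. If $\sigma=\bl$, make $x$ a dot. If $\sigma=\rd$, move the left-arrow of its row to $x$. There are no other dots off the border. Condition (T2) follows from (N1) and from the fact that, by (N2), $x^+$ is not in the row of $x$.

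\begin{theorem}\label{thm:naksd}
The lattice $\fb(\La)$ is semidistributive, extremal and trim. The map $\lambda\mapsto j_\lambda$ is a bijection from $\mathcal L$ to the join-irreducible elements. If $M\lessdot N$ has label $\lambda$, then $j_\lambda$ is the least element of $\cZ(M,N)$.
\end{theorem}
\begin{proof}
Let $M\lessdot N$ have label $\lambda=(x,\sigma)$. Then $j_\lambda\nlhd M$ by construction. Let $Z\in\cZ(M,N)$. If $\sigma=\gr$, Lemma~\ref{lem:covers} gives $x\in\col^s(Z)$. If $\sigma=\bl$, it gives $x\in\Dt(Z)$. If $\sigma=\rd$, the equality $Z\vee M=N$ gives $\row(Z)\cap\row(M)=\row(N)$, so $x$ is a left-arrow of $Z$, and $x\in\col^s(Z)$ by (T2). In all three cases $j_\lambda\lhd Z$. Taking $Z=N$ shows that $j_\lambda\in\cZ(M,N)$, which proves the last assertion.

Hence $\fb(\La)$ is join-semidistributive. Since $\La^{\mathrm{op}}$ is also Nakayama, it is semidistributive, and Theorem~\ref{thm:sd} applies. Each of the $n_1+n_2+n_3=|\mathcal L|$ join-irreducible elements equals $j_\lambda$ for the label $\lambda$ of its lower cover, and the bijection follows.
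\end{proof}

\subsection{Polygonality}

\begin{theorem}\label{thm:polygonal}
The lattice $\fb(\La)$ is polygonal, and its polygons are quadrilaterals and heptagons.
\end{theorem}
\begin{proof}
By conjugation, it suffices to consider two distinct moves on a tableau $M$, with results $M_1$ and $M_2$. Suppose first that they commute, in the sense that each can be performed unchanged after the other. Then $M_1\vee M_2$ covers $M_1$ and $M_2$. By meet-semidistributivity, no third cover of $M$ lies below it. So we obtain a quadrilateral whose opposite edges have equal labels.

Two moves I commute, because they preserve $\row$. Two moves II commute, because they preserve $\col$ and act in different rows. A move III commutes with every other move available at $M$. There remain a move I from $e$ to $c$ in a column $\gamma$ and a move II from $f$ to $g$ in a row $\rho$. Let $\Sigma$ be the set of cells of $\rho$ strictly between $f$ and $g$. Move II removes $\Sigma\cup\{g\}$ from $\row^s$. The only cell of $\row^s(M)$ that move I adds to $\col$ is $c$, and $c\ne g$. So the moves commute unless $c\in\Sigma$.

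Assume that $c\in\Sigma$. The set $\Sigma$ is disjoint from $\col(M)$, so it meets no fixed column. By (N2), $c$ is the only cell of $\Sigma\cup\{g\}$ in $\gamma$. By (N1), $c$ is not injective, so there is a next longer cell $c'$ of $\gamma$ in $\row^s(M)$. Recording the arrows of $\gamma$ and $\rho$, and writing $\bullet$ for a dot at $c$, we obtain two chains of moves from $M$ to the same tableau $N$:
\begin{equation}\label{eq:hept}
\begin{gathered}
(e,f)\xrightarrow{(g,\rd)}(e,g)\xrightarrow{(e,\gr)}(c',g),\\
(e,f)\xrightarrow{(e,\gr)}(c,f)\xrightarrow{(c,\gr)}(c',f)\xrightarrow{(c,\bl)}(c',f)^\bullet\xrightarrow{(c,\rd)}(c',c)\xrightarrow{(g,\rd)}(c',g).
\end{gathered}
\end{equation}
The first chain has length two, so $N=M_1\vee M_2$.

Let $Z\in[M,N]$. Its arrows, apart from those of $\gamma$ and $\rho$, are those of $M$. Its up-arrow in $\gamma$ lies in $\row^s(M)$, so it is $e$, $c$ or $c'$. Its left-arrow in $\rho$ lies in $\col(N)$, so it is $f$, $c$ or $g$. Condition (T2) excludes the pairs $(e,c)$, $(c,c)$ and $(c,g)$.

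A free cell of $Z$ lies in $\row^s(M)\cap\col^s(N)$. Unless it is $e$, $g$ or $c$, it is free in both $M$ and $N$ with the same content, which is then its content in $Z$. If $e$ is free in $Z$, it is a dot only when it is a border cell, because $Z\lhd N$. If $g$ is free in $Z$, it is a dot, because $M\lhd Z$. Finally, $c$ is free only for the pair $(c',f)$. Hence $Z$ appears in \eqref{eq:hept}, and $[M,N]$ is a heptagon.
\end{proof}

\subsection{Lattice of congruences}

Call an indecomposable module $c$ \emph{inner} if neither its row nor its column is fixed. Let $c^\downarrow$ and $c^\rightarrow$ be the next shorter cells in its column and in its row. We define a relation on $\mathcal L$ by
\[
(c^\downarrow,\gr)\leadsto(c,\sigma)\quad\text{and}\quad(c^\rightarrow,\rd)\leadsto(c,\sigma)
\]
for every inner $c$ and each of the three colors $\sigma$.

\begin{theorem}\label{thm:con}
The lattice $\fb(\La)$ is congruence uniform. Its congruence lattice is isomorphic to the lattice of subsets of $\mathcal L$ that are closed under $\leadsto$.
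\end{theorem}
\begin{proof}
Say that $\lambda$ \emph{forces} $\mu$ if $\con(j_\lambda)\supseteq\con(j_\mu)$. The congruences correspond to the subsets of $\mathcal L$ that are closed under forcing \cite[Section 9-5]{Rea}. By Theorem~\ref{thm:naksd}, a cover $M\lessdot N$ labeled $\lambda$ satisfies $M\vee j_\lambda=N$ and $M\wedge j_\lambda=(j_\lambda)_*$, so it generates $\con(j_\lambda)$.

In a finite polygonal lattice, forcing among edges is generated by the following rule: in each polygon, a bottom edge and the opposite top edge force each other and all the side edges \cite[Section 9-6]{Rea}. In our polygons, such opposite edges have equal labels. So forcing on $\mathcal L$ is generated by the relations
\begin{equation}\label{eq:force}
(e,\gr)\ \text{forces}\ (c,\sigma),\qquad (g,\rd)\ \text{forces}\ (c,\sigma),
\end{equation}
coming from the heptagons \eqref{eq:hept}. They strictly increase the length of the cell, so forcing is antisymmetric and $j\mapsto\con(j)$ is injective. The same holds for $\La^{\mathrm{op}}$, which proves congruence uniformity.

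In a heptagon, the cells of $\Sigma$ are inner. So are the cells of $\gamma$ strictly between $e$ and $c$, since they lie outside $\row^s(M)$ and are not roots. Hence the relations \eqref{eq:force} lie in the transitive closure of $\leadsto$.

Conversely, let $c$ be inner. Put the up-arrow of its column at $c^\downarrow$, and the left-arrow of its row at the next cell longer than $c$. Put every other arrow at the longest cell of its row or column, and make all free cells dots. By (N1) and (N2), this is a tableau in which $c^\rightarrow$ is a dot. It is the bottom of a heptagon with $e=c^\downarrow$, $g=c^\rightarrow$ and $\Sigma=\{c\}$. So every relation $\leadsto$ is a forcing relation.
\end{proof}

\section{Path algebras}\label{sec:path}

In this section $Q$ is a connected acyclic quiver and $\La=KQ$. We use standard facts on representations of quivers \cite{ASS,SS}.

\subsection{The lattice property}

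\begin{theorem}\label{thm:quivers}
Let $K$ be algebraically closed. Then $\fb(KQ)$ is a lattice if and only if $Q$ is a Dynkin quiver or the Kronecker quiver $1\rightrightarrows2$.
\end{theorem}
\begin{proof}
\emph{Necessity.} Say that an algebra has property (I) if $\gen M\cap\gen N$ is finitely generated for all modules $M$ and $N$. Suppose that $\fb(\La)$ is a lattice. Then $\gen(M\oplus D\La)\cap\gen(N\oplus D\La)=\gen E$ for some $E$. A non-injective indecomposable module receives no nonzero map from $D\La$. So $\gen M\cap\gen N$ is generated by the non-injective indecomposable summands of $E$ and the indecomposable injective modules that it contains. Thus $\La$ has property (I).

Functorially finite torsion classes are the finitely generated ones, so under (I) they form a meet-semilattice. By \cite[Theorem 0.3]{IRTT}, this happens only if $Q$ is Dynkin or has at most two vertices. In particular, some finite-dimensional algebra $A$ fails (I).

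It remains to exclude the quivers with two vertices and at least three arrows. These are strictly wild \cite[Chapter XIX]{SS}, so there is a fully faithful exact $K$-linear functor $\Phi$ from $A$-modules to $\La$-modules. Being exact, it has the form $\Hom_A(B,-)$ for a finite-dimensional bimodule $B$. So it has a right exact left adjoint $\Psi$, and $\Psi\Phi\cong\mathrm{id}$. Suppose that $\gen\Phi M\cap\gen\Phi N=\gen E$. Applying $\Psi$ gives $\Psi E\in\gen M\cap\gen N$. Each $X$ in this intersection satisfies $\Phi X\in\gen E$, hence $X\in\gen\Psi E$. So (I) for $\La$ would imply (I) for $A$, a contradiction.

\emph{Sufficiency.} Only the Kronecker quiver needs an argument. Let $P_0,P_1,\dots$ and $I_0,I_1,\dots$ be its indecomposable preprojective and preinjective modules, by increasing dimension. For $k\ge1$, the category $\cogen I_k$ contains all indecomposable modules except $I_0,\dots,I_{k-1}$.

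We claim that $\col(M)$ is finite if $M$ has no summand $I_k$ with $k\ge1$. Write $M=P\oplus R\oplus I_0^r$ with $P$ preprojective and $R$ regular. Only finitely many indecomposable modules have a nonzero map to $P$. Maps to $I_0$ vanish on the socle of any other indecomposable module. So it suffices to show that $\col(R)$ is finite. After a change of basis of the arrows, the first arrow is invertible on $R$. Then $R$ is a $K[s]$-module, annihilated by a polynomial $p\ne0$. The first arrow is injective on any $X\in\col(R)$, so $X$ is not preinjective. If $X$ is regular, it is one of the finitely many indecomposable $K[s]/(p)$-modules. Finally, $P_k$ is the representation $K[s]_{<k}\rightrightarrows K[s]_{\le k}$ given by multiplication by $1$ and by $s$. For $k\ge\deg p$, every map $P_k\to R$ kills $p\in K[s]_{\le k}$, so $P_k\notin\col(R)$. This proves the claim.

Hence $\col(M)$ is always finite or cofinite, and dually so is $\row(M)$. The category $\cogen M\cap\cogen N$ either has finitely many indecomposable modules, or contains some $\cogen I_k$ with $k\ge1$ and only finitely many further ones. In both cases it is finitely cogenerated. Dually, $\gen M\cap\gen N$ is finitely generated, so all joins exist.

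For meets, take $L$ as in Theorem~\ref{thm:lattice}(3). The set $F(L)\setminus(F(M)\cup F(N))$ is contained in
\[
\bigl(\row(L)\cap\col(M)\cap\col(N)\bigr)\setminus\bigl(\row^s(M)\cup\row^s(N)\bigr).
\]
To prove it finite, we may therefore assume that $\row(M)$ and $\row(N)$ are finite, and that $\col(M)$ and $\col(N)$ are cofinite. Let $I_k$ be the largest preinjective indecomposable summand of $M\oplus N$, and let $R$ be the sum of the non-preinjective ones. Put $T=I_k\oplus I_{k+1}$ and $W=T\oplus R$. The module $T$ is tilting and $W\in\cogen T$, so $W$ is faithfully balanced by Proposition~\ref{prop:crit}(3). We have $\cogen W=\cogen I_k\subseteq\cogen M\cap\cogen N$ and $M\oplus N\in\gen W$. So $W[\emptyset]$ is a common lower bound, and $\row(L)\subseteq\row(W)$. This set is finite, since $W$ has no summand $P_i$ with $i\ge1$.
\end{proof}

\subsection{Dynkin quivers}

\begin{theorem}\label{thm:dynkin}
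Let $Q$ be a Dynkin quiver. If $Q$ is equioriented of type $A$, or is of type $A_3$, then $\fb(KQ)$ is semidistributive, extremal, trim, polygonal and congruence uniform. Otherwise it has none of these properties.
\end{theorem}
\begin{proof}
The equioriented case is the theorem of \cite{CJR}, and is contained in Section~\ref{sec:nak}. Up to duality, the other quiver of type $A_3$ is $1\to2\leftarrow3$. Its indecomposable modules are the projectives $P(i)$ and the injectives $I(i)$, so no module is ever free. Encode $M$ by the set consisting of the projectives that it omits and the injectives that it contains. Then $\lhd$ is inclusion.

We apply Proposition~\ref{prop:crit}(2) to each projective. If $P(1)$ is omitted, its minimal approximation is injective only if $I(2)$ is present. It is then $P(1)\to I(2)$, with cokernel $I(3)$. So omitting $P(1)$ requires exactly $I(2)$ and $I(3)$. Symmetrically, omitting $P(3)$ requires $I(2)$ and $I(1)$. Given these conditions, suppose that $P(2)$ is omitted. According as both, only the first, only the second, or neither of $P(1)$ and $P(3)$ is present, the approximation of $P(2)$ is injective with cokernel $I(2)$, $I(1)$, $I(3)$ or $I(1)\oplus I(3)$. The only further condition is thus that omitting $P(2)$ requires $I(2)$. Hence $\fb(KQ)$ is the lattice of order ideals of a poset with six elements. It is distributive, so it has all five properties.

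Any other Dynkin quiver has a full subquiver that is of type $D_4$, or of type $A_4$ and not equioriented. After passing to $Q^{\mathrm{op}}$ if necessary, this subquiver consists of $x\to y\leftarrow z$ and a fourth vertex $w$. We exhibit a non-injective indecomposable module $X$, supported on it, with $S_x\oplus S_z$ in its top. Below, a thin module has $K$ at each vertex of its support and identity maps.
\begin{itemize}
\item If $w$ is a source of the subquiver, take the thin module on $\{x,y,z\}$. It is a proper submodule of the thin module on all four vertices.
\item If $w$ is a sink adjacent to $x$ or $z$, take the thin module on all four vertices. Its socle is not simple.
\item If $w$ is a sink adjacent to $y$, take the indecomposable module of dimension $2$ at $y$. It is not injective, because the indecomposable injective modules are thin.
\end{itemize}
The $\La^{\mathrm{op}}$-module $DX$ is not projective, so it has no nonzero map to $\La^{\mathrm{op}}$. Write its injective envelope as $Y\oplus Z$, where $Y$ is the envelope of the part of the socle at the vertex $x$. Comparing socles shows that $DX$ lies neither in $\cogen Y$ nor in $\cogen Z$. So $\La^{\mathrm{op}}$ fails (U), and Theorem~\ref{thm:sd} excludes all five properties.
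\end{proof}

\end{document}
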